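# The overlap criterion at a shearless torus: critical perturbation of coupled quartic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two quartic oscillators coupled by $\epsilon x^2y$, the second-order overlap criterion gives $\epsilon_c\approx0.28$, twice the observed threshold for global chaos. We trace the discrepancy to a shearless torus created by the mean of the coupling. We prove a two-term asymptotic formula for the coupling at which a torus of large frequency ratio disappears. We also prove an asymptotically exact formula, including its exponentially small term, for the overlap of the twin resonances $(2,-m)$. Evaluated at $m=3$, where it is an estimate and not a theorem, this formula gives $\epsilon_c\approx0.15$, against the observed $0.135$–$0.14$. The leading law for the tori is also proved for the 3D model.

## I. Introduction

KAM theory guarantees that most tori survive a small perturbation, but it says little about when the last barrier to transport breaks. That value is usually estimated with Chirikov's overlap criterion [1], whose accuracy can seldom be proved.

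Mestre, Cincotta and Giordano [2] tested the criterion on coupled quartic oscillators. Using the unperturbed resonances up to $O(\epsilon^2)$, they obtained $\epsilon_c\approx0.28$ in 2D. Their surfaces of section show separating tori at $\epsilon=0.135$ and connected chaotic zones at $0.14$. The 3D version is studied in [3,4]. We know of no better analytical estimate for the 2D model, and of no explanation of the factor two.

Our explanation uses several known ideas. A tilted quartic well has a frequency minimum [5,6]. Near such an extremum resonances come in pairs, whose reconnection is described by a cubic normal form [7,8] and often marks the onset of global chaos [9]. Féjoz and Guardia [10] made this overlap rigorous in a model where resonance size and non-integrability are independent parameters. Here there is a single parameter, and the resonances are exponentially small. For such resonances in twist maps, [11] proves upper bounds and studies asymptotic formulas numerically. We compute them by the complex-time flow-box method developed for separatrix splitting [12].

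We prove three results.

1. Tori of large Diophantine frequency ratio $\rho$ survive up to $\epsilon=A\rho^{-3}(1-B\rho^{-4}+O(\rho^{-6}))$, with $A\approx0.699$ and $B\approx0.381$. Beyond this value no orbit has that ratio.
2. The twin resonances $(2,-m)$ annihilate at a value $\epsilon_m$ given by the same law. They overlap at $\epsilon_m[1-(D+o(1))e^{-\sigma m}]$, with $D\approx3.68$ and $\sigma\approx0.959$.
3. The leading term $A\rho^{-3}$ also governs the 3D model.

Sections II and III reduce and average the 2D system. Section IV treats the tori, Section V the size of the resonances and Section VI their overlap. Section VII estimates $\epsilon_c$ and compares it with the data of [2]. The 3D model is treated in Section VIII, and Section IX gives the conclusions.

## II. The 2D dynamical system

As in [2], let
$$H=h_1+h_2+\epsilon x^2y,\qquad h_1=\tfrac12p_x^2+\tfrac14x^4,\qquad h_2=\tfrac12p_y^2+\tfrac14y^4 ,$$
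with $0\le\epsilon\le1/2$. The energy is $h=1/(4\beta^4)$, where $\beta=\pi/(2\mathbf K(1/\sqrt2))\approx0.84721$.

Let $N_x$ and $N_y$ count the zeros of $x$ and of $p_y$ up to a given time. The *frequency ratio* of an orbit is $\limsup N_x/N_y$, and we set it to zero if $x\equiv0$. For uncoupled oscillators it equals $\omega_1/\omega_2$, so the resonance $(2,-m)$ has ratio $m/2$.

The function $C(\theta)=\beta^{-1}\mathrm{cn}(\theta/\beta,1/\sqrt2)$ is $2\pi$-periodic and solves $C''=-C^3$ with energy $h$. The Fourier series of $\mathrm{cn}^2$ and the virial identity give
$$C^2=\frac2\pi g,\qquad g=1+\sum_{n\ge1}g_n\cos2n\theta,\qquad g_n=\frac{4\pi n}{\sinh n\pi},\qquad \langle g^2\rangle=\frac{\pi^2}{12\beta^4}.$$
In particular $0\le g<3$.

Put $x=aC(\theta)$ and $p_x=a^2C'(\theta)$. The action conjugate to $\theta$ is $4ha^3/3$. The energy condition is $ha^4+a^2w+h_2=h$, where $w=\epsilon C^2y$. For small $h_2$ we solve it for $a$ and use $\theta$ as time. The motion of $y$ then has the Hamiltonian
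$$\tfrac43h(1-a^3)=h_2+w+\mathcal K_2(h_2,w),\qquad \mathcal K_2=\beta^4\left(\tfrac12h_2^2-h_2w-\tfrac32w^2\right)+\dots,$$
where $\mathcal K_2$ is analytic at the origin.

The mean of $w$ is $2\epsilon y/\pi$. It consists of the harmonics $(0,2k-1)$, which are left out of the list of resonances in [2]. Yet it competes with $y^4/4$ when $y\sim\epsilon^{1/3}$. We therefore write
$$\frac{2\epsilon}\pi=F\delta^3,\qquad t=\delta\theta,\qquad y=\delta(Q+F\delta^2u),\qquad p_y=\delta^2(P+F\delta u'),\tag1$$
where $u(\theta)=\sum g_n\cos(2n\theta)/4n^2$ solves $u''=1-g$. In the slow time $t$ the Hamiltonian is exactly
$$\mathcal H=\tfrac12P^2+\tfrac14(Q+F\delta^2u)^4+FQ+\delta^{-4}\mathcal K_2 .\tag2$$
We take $F=1$ unless stated otherwise. The range $0\le F\le1$ is needed only to obtain estimates uniform down to $\epsilon=0$.

## III. Resonances of the averaged system

Let $V=Q^4/4+Q$, $G_0=P^2/2+V$ and $\chi=G_0-Q$. Expanding (2),
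$$\mathcal H=G_0+\delta^2uQ^3+\delta^4\left[\tfrac32u^2Q^2+\beta^4\left(\tfrac12\chi^2-g\chi Q-\tfrac32g^2Q^2\right)\right]+\delta^5\beta^4u'P(\chi-gQ)+O(\delta^6).$$

Fix a bounded complex domain and a large integer $N$. Finitely many averaging steps give a canonical change, periodic in $\theta$ and $O(\delta^3)$-close to the identity, that turns $\mathcal H$ into $G+O(\delta^N)$ with $G$ autonomous.

The terms of order $\delta^2$ and $\delta^5$ have zero mean. The first quadratic correction, of order $\delta^5$, is proportional to $\{Q^3,Q^3\}=0$. Hence
$$G=G_0+\delta^4G_1+O(\delta^6),\qquad G_1=\beta^4\left(\tfrac12G_0^2-2G_0Q\right)-bQ^2,\tag3$$
where $b=\pi^2/8-\frac32\beta^4-\frac32\langle u^2\rangle\approx0.4054$.

Let $T(E)$ be the period of the orbit $G_0=E>-3/4$, and let $S(E)$ be the area it encloses. Put $M_k=\oint Q^k\,dQ/P$, so that $M_0=T$ and $M_3=-T$. From $P^2=2E-2V$ and $\oint d(Q^{k+1}/P)=0$ we get
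$$(k-1)M_k=4EM_k'-3M_{k+1}'.$$
The cases $k=0,1,2$ give
$$M_1=\tfrac43ET-S,\qquad 9M_2'=4ET+16E^2T',\qquad (64E^3+27)T'=9M_2-16E^2T ,\tag4$$
and therefore
$$\left[(64E^3+27)T'\right]'=-28ET.\tag5$$

The bracket vanishes at $E=-3/4$, increases up to $E=0$ and then strictly decreases. Also $T\to0$ as $E\to\infty$. So $T$ has exactly one critical point $E_*$. It is positive and is a nondegenerate maximum (compare [5]). We call this orbit the shearless circle, and an asterisk denotes values on it.

For $E\ge0$, with $s=64E^3/(64E^3+27)$, the solution of (5) is
$$T=(1-s)^{1/12}\left[T(0)\,{}_2F_1\!\left(\tfrac1{12},\tfrac1{12};\tfrac23;s\right)+\tfrac34T'(0)\,s^{1/3}\,{}_2F_1\!\left(\tfrac5{12},\tfrac5{12};\tfrac43;s\right)\right].$$
The data at $E=0$ are beta integrals:
$$T(0)=\tfrac13 2^{5/6}\mathrm B(\tfrac16,\tfrac12)\approx4.32736,\quad T'(0)=\tfrac19 2^{13/6}\mathrm B(\tfrac56,\tfrac12)\approx1.11772,\quad S(0)=\tfrac13 2^{3/2}\pi .$$
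Summing the series locates the maximum at $s\approx0.4230$. With $S'=T$ and (5), this gives
$$E_*\approx0.6763,\qquad T_*\approx4.7977,\qquad T_*''\approx-1.941,\qquad S_*\approx6.094 .$$

The period $T_G$ of $G$ is $T-\delta^4\frac d{dE}\oint G_1dt+O(\delta^6)$. By (3) and (4), its maximum is
$$\max T_G=T_*\left(1-c\delta^4+O(\delta^6)\right),\qquad c=\beta^4\left(\frac{2S_*}{T_*}-\frac73E_*\right)-\frac49bE_*\approx0.374 .\tag6$$

An orbit of $G$ makes one turn while $x$ has $T_G/(\pi\delta)$ zeros. So the ratio $\rho$ corresponds to $T_G=2\pi\delta\rho$. A period slightly below the maximum occurs twice, and a period above it does not occur at all. Solving $2\pi\delta\rho=\max T_G$ for $\epsilon$ gives, up to $O(\rho^{-9})$,
$$\bar\epsilon(\rho)=A\rho^{-3}\left(1-B\rho^{-4}\right),\qquad A=\frac{T_*^3}{16\pi^2}\approx0.6993,\qquad B=3c\left(\frac{T_*}{2\pi}\right)^4\approx0.381 .\tag7$$

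## IV. Critical value of the perturbation parameter for each torus

**Theorem 1.** *There is a constant $M$ such that the following hold for all large $\rho$.*

*(a) If $\bar\epsilon(\rho)+M\rho^{-9}\le\epsilon\le1/2$, every orbit has frequency ratio less than $\rho$.*

*(b) Suppose $|\rho-j/k|\ge\rho^{-1}k^{-3}$ for all rationals $j/k$. For every $0\le\epsilon\le\bar\epsilon(\rho)-M\rho^{-9}$ there is an analytic invariant torus with ratio $\rho$. If also $\epsilon\ge\frac45\bar\epsilon(\rho)$, there are at least two.*

The condition in (b) excludes only a fraction $O(1/n)$ of each interval $[n,n+1]$.

*Proof of (a).* First let $\epsilon$ lie in $[\epsilon_0,1/2]$, with $\epsilon_0>0$ fixed. Suppose $p_y$ could keep its sign on arbitrarily long intervals. By compactness, some orbit would have $y$ monotone for all time, and its limit set would contain an orbit with $y$ constant. On that orbit $x^2=-y^3/\epsilon$ is constant, so it is an equilibrium. But equilibria have energy $-(x^4+y^4)/12\le0$.

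So the gaps between zeros of $p_y$ are bounded. By Sturm's theorem, the zeros of $x$ are a fixed distance apart. The frequency ratio is therefore bounded in this range.

Now let $\epsilon$ be small and fix a large $M_0$. We cut an orbit into consecutive pieces of two kinds.

If $h_2>M_0\delta^4$ at the start of a piece, the piece ends at the next zero of $p_y$. Rescale $y$ by $(4h_2)^{1/4}$ and physical time by the inverse factor. We obtain the unit quartic oscillator with a force $O(M_0^{-3/4})$. Thus the piece lasts a physical time $O(M_0^{-1/4}/\delta)$. For large $M_0$ it contains fewer than $T_*/(4\pi\delta)$ zeros of $x$.

Otherwise the piece lasts a slow time $\delta^{-6}$. The flow of $G$ separates neighbouring orbits at most linearly. So in the averaged variables the piece stays within $O(\delta^{N-12})$ of an orbit of $G$.

In each period of that orbit, $\partial_PG\ge0$ on one interval and $\partial_PG\le0$ on another, both of length bounded below. On the first interval the true orbit has $P\ge-O(\delta^3)$. By (1), $p_y>0$ there whenever $u'$ is maximal. Likewise $p_y<0$ somewhere on the second interval. Hence
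$$N_y\ge\frac{2\delta^{-6}}{\max T_G}-O(1),\qquad N_x\le\frac{\delta^{-7}}\pi+1 .$$

Adding the pieces, every orbit has ratio at most $T_*(1-c\delta^4+O(\delta^6))/(2\pi\delta)$. Inverting this bound proves (a). ∎

For (b) we use the a posteriori KAM theorem [13], whose constants depend polynomially on the data. Let an analytic exact symplectic map have an approximately invariant analytic torus, with error $e$ on a complex strip. Suppose its rotation vector satisfies $|k\cdot\alpha-l|\ge\gamma|k|^{-3}$ for all integer $k\ne0$ and $l$. Suppose also that the inverse of its averaged torsion has norm at most $1/\gamma$. For fixed domains and bounds there is then an $n_0$ with this property: if $\gamma$ is small and $e\le\gamma^{n_0}$, an analytic invariant torus with rotation vector $\alpha$ lies within $\sqrt e$ of the approximate one.

*Proof of (b).* Define $\delta$ by $2\pi\delta\rho=T_*(1-c\delta^4)$, and define $F$ by (1). For $M$ large we have $0\le F\le1-M'\delta^6$, with $M'$ as large as we wish. We seek an orbit of the averaged system with period $2\pi\delta\rho$.

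Suppose $F\le3/4$. The oscillator $P^2/2+Q^4/4+FQ$ has period $F^{-1/3}T(EF^{-4/3})$, and it reduces to the pure quartic oscillator at $F=0$. On its decreasing branch it takes the value $T_*$ at a positive energy, with derivative bounded away from zero. The required orbit follows from the implicit function theorem.

Suppose $F\ge3/4$, and rescale to $F=1$. The required period then exceeds $4.35>T(0)$. By (6) it lies below the maximum by at least a constant times $\delta^6$. So it is attained twice, at positive energies, with $|T_G'|\ge\text{const}\cdot\delta^3$.

Each of these circles is invariant, up to $O(\delta^N)$, under the map $\theta\mapsto\theta+\pi$. Its rotation number is $1/(2\rho)$. The Diophantine and torsion conditions hold with $\gamma=\text{const}\cdot\delta^4$. Taking $N$ large gives the invariant tori.

It remains to count the zeros of $p_y$. They lie near the turning points $Q_\pm$, where $d(p_y/\delta^2)/dt=-Q_\pm^3-Fg+o(1)$. At positive energy, $Q_+>0$ and $-Q_-^3>4F$. Since $0\le g<3$, there is exactly one zero near each turning point. The ratio is therefore $\rho$. ∎

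A criterion based on a fixed finite list of unperturbed resonances reaches the tori with large $\rho$ only above a fixed positive $\epsilon$. Theorem 1 shows that it overestimates their critical values by a factor at least of order $\rho^3$.

## V. Width of the resonances

Let $q(\tau,E)$ be the solution for $G_0$ that passes through $Q_-$ at $\tau=0$. In imaginary time it runs from $Q_-$ to $-\infty$ in the time
$$d(E)=\int_{-\infty}^{Q_-}\frac{dQ}{\sqrt{2(V-E)}} .$$
Here $Q_-\approx-1.7684$ at $E=E_*$, and quadrature gives $d_*\approx1.0987$. The solution then returns from $+\infty$ to $Q_+$ in a time $d_+$.

At points of equal height, $V'(Q_+)+V'(Q_-)=\frac12(Q_++Q_-)(Q_+-Q_-)^2<0$. So the left wall is steeper, and $d_+>d$. The function $q$ is elliptic of order two, with periods $T$ and $T/2+i(d+d_+)$. Its only poles in $|\mathrm{Im}\,\tau|<d_+$ are $\pm id+T\mathbb Z$, and $q\sim i\sqrt2/(\tau-id)$ at $id$.

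We use $(\tau,E)$ as canonical coordinates and write $\lambda=2/\delta$, so that $2\theta=\lambda t$. Away from the poles the vector field is $(1,0)+X$ with $X=O(\delta^2)$.

### Flow box

Take a thin pole-free rhombus centred at $-T_*/2$, with top and bottom vertices at a height between $d_*$ and $d_+$. Let $\xi$ lie in the rhombus and $\mathcal E$ in a small fixed disc about $E_*$. We seek coordinates $(\tau,E)=(\xi,\mathcal E)+v$ in which $\dot\xi=1$ and $\dot{\mathcal E}=0$. This requires
$$(\partial_\xi+\delta^{-1}\partial_\theta)v=X\big((\xi,\mathcal E)+v,\theta\big).$$

On the Fourier mode $f_n(\xi)e^{2in\theta}$, a right inverse of the operator is
$$f_n\mapsto\int_{\xi_n}^\xi e^{in\lambda(\xi'-\xi)}f_n(\xi')\,d\xi' .$$
We take $\xi_n$ to be the top vertex for $n>0$, the bottom vertex for $n<0$, and the centre for $n=0$. The exponential then has modulus at most one. So this inverse is uniformly bounded in the Banach algebra with norm $\sum_n\sup|f_n|$. The contraction principle gives a real-analytic solution $v=O(\delta^2)$.

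An orbit crossing the box is labelled by $\mathcal E$ and by the constant phase $\phi=\lambda(t-\xi)$. Let $\Pi(\phi,\mathcal E)=(\phi',\mathcal E')$ be the return map after one oscillation of $Q$. Let $\lambda\mathcal T(\mathcal E)$ be the mean of $\phi'-\phi$.

The construction also works for $\delta$ in a narrow complex sector, with $\theta$ real. Hence $\mathcal T=T+O(\delta^2)$, analytically in $\mathcal E$ and $\delta$.

**Proposition.** *Let $\kappa(\mathcal E)=2\sqrt2\,\pi g_1\lambda e^{-\lambda d(\mathcal E)}$ and $\kappa_*=\kappa(E_*)$. For complex $|\mathcal E-E_*|\le\delta$ and $|\mathrm{Im}\,\phi|\le1$,*
$$\mathcal E'=\mathcal E+\kappa(\mathcal E)\sin\phi+O(\delta\kappa_*),\qquad \phi'=\phi+\lambda\mathcal T(\mathcal E)+O(\kappa_*/\delta).\tag8$$

*Proof.* We first show that, on the wide strip $|\mathrm{Im}\,\phi|\le Y=\lambda d_*-2\log(1/\delta)$,
$$\mathcal E'-\mathcal E-\kappa\sin\phi=O(\delta^2),\qquad \phi'-\phi-\lambda T(\mathcal E)=O(1).\tag9$$

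Keep $t$ real and start at a complex $\xi$. By conjugation we may assume $\mathrm{Im}\,\xi\ge0$. Fix a small $r>0$. If the orbit stays at distance at least $r$ from the pole $id$, then (9) follows from $X=O(\delta^2)$. Otherwise we must follow its passage below the pole, at a distance of at least $\delta\log(1/\delta)-O(\delta)$.

*Equations near the pole.* The variable $\zeta=\tau-id(E)$ is still conjugate to $E$. The function $f=1/Q$ solves
$$f''=4Ef^3-3f^2,\qquad f(0)=0,\qquad f'(0)=1/(i\sqrt2).$$
Rescaling this equation shows that $Q=\zeta^{-1}\Psi(\zeta^3,E\zeta^4)$, with $\Psi$ analytic at the origin.

In the domain $\delta\le|\zeta|\le10r$, $|E|\le2/|\zeta|$, we have $Q=O(\zeta^{-1})$ and $P=O(\zeta^{-2})$. Both $h_2$ and $w$ are $O(\delta^4/\zeta)$ there. Thus
$$\mathcal H=E+\delta^2uQ^3+O(\delta^4\zeta^{-2}).$$
Put $W=\partial_\zeta Q^3$. Then $W=O(\zeta^{-4})$, $W_\zeta=O(\zeta^{-5})$, $W_E=O(1)$ and $\partial_EQ^3=O(\zeta)$. Cauchy estimates on $2\delta\le|\zeta|\le5r$, $|E|\le1/|\zeta|$ give
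$$\dot\zeta=1+O(\delta^2\zeta),\qquad \dot E=-\delta^2uW(\zeta,E)+O(\delta^4\zeta^{-3}).$$

*The passage.* Let $E_1$ be the energy at $\mathrm{Re}\,\zeta=-r$, and let $t_0$ be the time at which $\mathrm{Re}\,\zeta=0$. Up to $t_0$ we have $E-E_1=O(\delta^2\zeta^{-3})=o(1/\zeta)$, so the orbit remains in the domain.

Put $\zeta_0(t)=\zeta(t_0)+t-t_0$. As long as the orbit remains in the domain, $\zeta-\zeta_0=O(\delta^2\zeta_0^2)$, and so
$$\dot E=-\delta^2uW(\zeta_0,E_1)+O\left(\delta^4|\zeta_0|^{-3}+\delta^2|E-E_1|\right).\tag{10}$$
The function $\zeta_0$ vanishes at $t_p=\phi/\lambda+id(\mathcal E)+O(\delta^2)$, and $e^{i\lambda t_p}=O(\delta^2)$.

Let $\mathcal M$ be the integral of the first term of (10) over the passage $|\mathrm{Re}\,\zeta_0|\le r$. We have
$$W=-\partial_\zeta^3Q,\qquad \delta^2u=\sum g_n(n\lambda)^{-2}\cos n\lambda t .$$
Close the contour above for $e^{in\lambda t}$ and below for $e^{-in\lambda t}$, keeping the added sides at a fixed distance from $t_p$. These sides contribute $O(\delta^2)$. The residue at $t_p$ gives
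$$\mathcal M=-i\sqrt2\,\pi\lambda\sum_{n\ge1}ng_ne^{in\lambda t_p}+O(\delta^2)=\frac{\kappa e^{i\phi}}{2i}+O(\delta^2)=O(\delta).$$

The partial integrals are $O(\delta^2\zeta_0^{-3})$ before $t_0$, and $\mathcal M+O(\delta^2\zeta_0^{-3})$ after it. Also $\int\delta^4|\zeta_0|^{-3}dt=O(\delta^2)$. By Gronwall's inequality, $E-E_1$ differs from the partial integral by $O(\delta^2)$. So the orbit never leaves the domain, and it exits with energy $E_1+\mathcal M+O(\delta^2)$. The shift in $\tau$ is $O(\delta)$. This proves (9).

*Return to real phases.* The left sides of (9) are analytic and $2\pi$-periodic in $\phi$. On $|\mathrm{Im}\,\phi|\le1$, each differs from its mean by at most its bound times $O(e^{-Y})=O(\kappa_*/\delta)$. This gives (8), except for the mean of $\mathcal E'-\mathcal E$.

Being a Hamiltonian return map, $\Pi$ is exact for an area form $(1+O(\delta^2))\,d\mathcal E\wedge d\phi$. The signed area between a circle $\mathcal E=\text{const}$ and its image therefore vanishes. This identity extends analytically to complex $\mathcal E$, and it reads
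$$\int_0^{2\pi}(\mathcal E'-\mathcal E)(1+O(\delta))\,d\phi=0 .$$
Hence the mean is $O(\delta\kappa_*)$. ∎

At the resonance $(2,-m)$ we have $\lambda\mathcal T=2\pi m$. Its amplitude near the shearless circle therefore decays like $e^{-2\pi md_*/T_*}\approx e^{-1.439m}$, for both parities of $m$. The first-order expansion about the uncoupled oscillators gives $e^{-\pi m/2}$ for odd $m$ and zero for even $m$.

## VI. Overlap of the twin resonances

Define
$$D=\frac3{T_*}\left(9\pi^2g_1^2|T_*''|\right)^{1/3}\approx3.68,\qquad \sigma=\frac{4\pi d_*}{3T_*}\approx0.959 .$$
By orbits of the resonance $(2,-m)$ we mean the solutions of $\Pi(\phi,\mathcal E)=(\phi+2\pi m,\mathcal E)$ in $|\mathcal E-E_*|<\delta/2$. They are thus counted modulo the symmetry $x\to-x$.

**Theorem 2.** *There are numbers $\epsilon_m=\bar\epsilon(m/2)(1+O(m^{-6}))$ with the following property. Fix $0<\eta<1$ and write*
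$$\epsilon=\epsilon_m\left(1-\nu De^{-\sigma m}\right),\qquad|\nu|\le1/\eta .$$
*Then, for all large $m$:*

*(a) The resonance has no orbits if $\nu\le-\eta$. It has two elliptic and two hyperbolic orbits if $\nu\ge\eta$.*

*(b) If $\nu\ge\eta$ and $|\nu-1|\ge\eta$, invariant tori separate the two hyperbolic orbits.*

*(c) For some $\nu=1+o(1)$, a heteroclinic orbit joins them, so no invariant torus separates them.*

*Proof.* The function $\mathcal T$ has a nondegenerate maximum at $\mathcal E_\delta=E_*+O(\delta^2)$. Put $\Lambda=\lambda\mathcal T(\mathcal E_\delta)$. Analyticity in $\delta$ gives
$$\frac{d\log\Lambda}{d\log\epsilon}=-\frac13+O(\delta^2).$$
Define $\epsilon_m$ by $\Lambda=2\pi m$.

By (8), $\mathcal E$ changes only by an exponentially small amount during $\delta^{-6}$ returns. The comparison with orbits of $G$ in Section IV then shows that $\max\mathcal T=\max T_G+O(\delta^6)$. This gives the stated expansion of $\epsilon_m$.

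Now set
$$\ell^3=\frac{2\kappa_*}{\lambda|T_*''|},\qquad \Delta=\frac{\kappa_*}\ell,\qquad \mathcal E=\mathcal E_\delta+\ell J,\qquad \mu=\frac{\Lambda-2\pi m}\Delta .$$
Since $\lambda=2\pi m/T_*+O(\delta)$,
$$\Delta=\frac{2\pi m}{T_*}\left(4\pi^2g_1^2|T_*''|\right)^{1/3}e^{-\sigma m}(1+o(1)).$$
Also $\Lambda-2\pi m=\frac{2\pi m}3\nu De^{-\sigma m}(1+o(1))$. Hence $\mu=\mu_c\nu(1+o(1))$, where $\mu_c=(3/2)^{2/3}$.

By (8), every orbit of the resonance has $J=O(1)$. On bounded complex sets, modulo $2\pi$ in $\phi$,
$$\phi'=\phi+\Delta\left(\mu-J^2+O(\delta)\right),\qquad J'=J+\Delta\left(\sin\phi+O(\delta)\right).\tag{11}$$
This is a small step along the flow of the reconnection normal form [7,8],
$$\mathcal N=\mu J-\tfrac13J^3+\cos\phi .$$

The flow has no equilibria for $\mu<0$. For $\mu>0$ it has two centres and two saddles, all nondegenerate. Since $\Pi$ preserves area, (a) follows from the implicit function theorem.

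The saddles $(\pi,\sqrt\mu)$ and $(0,-\sqrt\mu)$ lie on the levels $\pm(\frac23\mu^{3/2}-1)$. If $\mu\ne\mu_c$, they are separated by an annulus of closed orbits. The period of these orbits is analytic and diverges at the separatrices, so some subannulus has twist.

In the action-angle variables of that subannulus, (11) is a twist of size $\Delta$ plus an analytic error $O(\delta\Delta)$. By exactness, every curve going round the subannulus meets its image. Moser's small twist theorem [14] gives invariant curves under these conditions once $\delta$ is small, uniformly in $\Delta$. This proves (b).

At $\mu=\mu_c$ the flow has a saddle connection. Its two branches exchange sides as $\mu$ crosses $\mu_c$, because the difference of the saddle levels changes sign. The iterate $\Pi^{\lfloor1/\Delta\rfloor}$ converges in $C^1$ to the time-one map. So compact arcs of the invariant manifolds of $\Pi$ converge to the separatrices, and they depend continuously on $\epsilon$. The intermediate value theorem on a fixed transversal gives (c). ∎

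The same calculation measures the error of the pendulum approximation. It assigns the half-width $(4/\mu)^{1/4}$ to each twin, and so predicts contact at $\mu^{3/2}=2$. This corresponds to $\nu=(4/3)^{2/3}\approx1.21$, whereas the true limiting value is $\nu=1$.

## VII. Analytical estimate of the critical value for global chaos

Dropping the error terms in Theorem 2 gives the overlap threshold
$$\epsilon_m^{\rm ov}\approx\frac{8A}{m^3}\left(1-\frac{16B}{m^4}\right)\left(1-De^{-\sigma m}\right).\tag{12}$$
In this section we use (12) at small $m$. This step is heuristic, as is the estimate in [2].

Overlap of twins produces global chaos only if the tori on both sides have already broken [9]. Near either twin, (11) is approximately a standard map with parameter $K=2\sqrt\mu\,\Delta^2$, and its tori break at $K\approx1$ [1]. At overlap, $\mu=\mu_c$ and $\Delta\approx2\pi mDe^{-\sigma m}/(3\mu_c)$. This gives:

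| Resonance | Annihilation, $\bar\epsilon(m/2)$ | Overlap, $\epsilon_m^{\rm ov}$ | $K$ at overlap |
|---|---|---|---|
| $(2,-6)$ | 0.0258 | 0.0255 | 0.03 |
| $(2,-5)$ | 0.0443 | 0.0430 | 0.14 |
| $(2,-4)$ | 0.0853 | 0.0786 | 0.59 |
| $(2,-3)$ | 0.192 | 0.152 | 2.3 |

As $\epsilon$ grows, the first overlap with $K>1$ is that of $(2,-3)$. Hence
$$\epsilon_c\approx0.15 .$$

No parameter has been fitted. The value $0.152$ is 9–13% above the interval $0.135$–$0.14$ found in [2], whereas $0.28$ is about 100% above it. An overestimate is expected, since (12) ignores the stochastic layers. The truncation also matters at the level of a few percent: replacing the last factor of (12) by the asymptotically equivalent $(1+De^{-\sigma m}/3)^{-3}$ gives $0.157$.

Two further observations in [2] support this mechanism.

- The resonances $(2,-4)$, $(2,-5)$ and $(2,-6)$ are absent from the section at $\epsilon=0.12$, which [2] attributes to overlap with their neighbours. According to the table, each has already annihilated with its twin.
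- The surviving tori at $\epsilon=0.135$ are found in the window $[0,0.4]\times[0,0.3]$ of the $(y,p_y)$ plane. By (1), the shearless circle crosses the section $x=0$ near $(0.26,0)$ and $(0,0.22)$, inside that window.

The table also indicates why $0.28$ is too large. That value comes from linking $(2,-2)$ to the group containing $(2,-3)$, but the latter resonance disappears near $\epsilon=0.19$.

## VIII. The 3D model

Let $H=h_1+h_2+h_3+\epsilon x^2(y+z)$, at the same energy $h$. Define ratios $\rho_2$ and $\rho_3$ by counting the zeros of $p_y$ and $p_z$.

**Theorem 3.** *Fix $0<\eta<1$. Fix $0<r<1$ such that $|k_1+k_2/r|\ge\mathrm{const}\cdot|k|^{-2}$ for all integer $k\neq0$. The following hold for large $\rho$.*

*(a) If $(1+\eta)A\rho^{-3}\le\epsilon\le1/2$, every orbit that remains in $h_1\ge\eta$ has $\rho_2,\rho_3<\rho$.*

*(b) Suppose $\alpha=(1,1/r)/(2\rho)$ satisfies $|k\cdot\alpha-l|\ge\rho^{-2}|k|^{-3}$ for all integer $k\ne0$ and $l$. For every $0\le\epsilon\le(1-\eta)A\rho^{-3}$ there is an invariant 3-torus with $(\rho_2,\rho_3)=(\rho,r\rho)$.*

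*Proof.* (a) For $\epsilon$ bounded away from zero, the compactness argument of Section IV applies. If $y$ is constant, then $x$ is constant, and it is nonzero because $h_1\ge\eta$. Then $z$ is constant too, and the orbit is an equilibrium of nonpositive energy.

For small $\epsilon$, the pieces with $h_2>M_0\delta^4$ are treated as before. Let the other pieces last a physical time $L/\delta$, with $L$ large and fixed. In physical time, $\dot a=O(\epsilon)$ and $\dot\theta=a+O(\epsilon)$. So on each piece $a=a_0+O(\delta^2)$, where $a_0\le1+O(\epsilon)$ is bounded away from zero.

Put $y=\delta(Q+\delta^2u)$ and $p_y=\delta^2(P+\delta a_0u')$. With physical time multiplied by $\delta$,
$$\dot Q=P+O(\delta^2),\qquad \dot P=-Q^3-a_0^2+O(\delta^2).$$
The limiting periods are at most $a_0^{-2/3}T_*$. The sign argument of Section IV gives
$$\rho_2\le a_0^{1/3}\frac{T_*}{2\pi\delta}\left(1+O(1/L)\right)$$
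on each such piece. The same holds for $\rho_3$. Choosing $L$ large proves (a).

(b) Choose $\delta$ by $2\pi\delta\rho=T_*$, so that $F\le1-\eta$. The reduction of Section II holds with $h_2+h_3$ in place of $h_2$ and $y+z$ in place of $y$. The averaged Hamiltonian is a sum of two tilted oscillators plus $O(\delta^4)$.

On their decreasing branches, select the orbits of periods $T_*$ and $rT_*$. Their product has a fixed Diophantine frequency and is nondegenerate uniformly in $F$. By Kolmogorov's theorem it persists in the averaged system.

This torus is invariant for the full map up to $O(\delta^N)$, and the inverse of its torsion is $O(1/\delta)$. The a posteriori theorem completes the construction. The zeros are counted as in Theorem 1. ∎

## IX. Discussion

The mean of the coupling tilts the well of the slow oscillator and imposes a ceiling on the frequency ratio. Tori and resonances disappear in pairs when this ceiling passes them. Adding a finite number of unperturbed resonances to the overlap criterion cannot reproduce this effect. Once the tilt is included, the critical values of the tori and the overlap thresholds of the twins can both be computed with asymptotically vanishing error.

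The theorems hold for large $\rho$ and $m$, and we have not made their ranges of validity explicit. The value $\epsilon_c\approx0.15$ is an extrapolation to $m=3$, not a rigorous bound on the global transition. In 3D we have determined the critical values of individual tori to leading order, but we have not revised the estimate of the chaotic fraction given in [2].

## References

[1] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[2] M. F. Mestre, P. M. Cincotta and C. M. Giordano, Int. J. Non-Linear Mech. **44**, 180 (2009); arXiv:0807.2632.

[3] P. M. Cincotta, C. M. Giordano and C. Simó, Physica D **182**, 151 (2003); C. M. Giordano and P. M. Cincotta, Astron. Astrophys. **423**, 745 (2004).

[4] P. M. Cincotta, C. Efthymiopoulos, C. M. Giordano and M. F. Mestre, Physica D **266**, 49 (2014).

[5] S.-N. Chow and J. A. Sanders, J. Differential Equations **64**, 51 (1986).

[6] S. M. Soskin, R. Mannella and P. V. E. McClintock, Phys. Rep. **373**, 247 (2003).

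[7] J. E. Howard and S. M. Hohs, Phys. Rev. A **29**, 418 (1984).

[8] D. del-Castillo-Negrete, J. M. Greene and P. J. Morrison, Physica D **91**, 1 (1996).

[9] S. Shinohara and Y. Aizawa, arXiv:chao-dyn/9807024; A. Wurm, A. Apte, K. Fuchss and P. J. Morrison, arXiv:nlin/0411026.

[10] J. Féjoz and M. Guardia, Regul. Chaotic Dyn. **28**, 578 (2023).

[11] P. Martín, R. Ramírez-Ros and A. Tamarit-Sariol, arXiv:1410.1623 and arXiv:1504.08243.

[12] A. Delshams and T. M. Seara, Commun. Math. Phys. **150**, 433 (1992); V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999). The method goes back to V. F. Lazutkin.

[13] R. de la Llave, A. González, À. Jorba and J. Villanueva, Nonlinearity **18**, 855 (2005); J.-L. Figueras, A. Haro and A. Luque, arXiv:1601.00084, Section 2.3.

[14] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971), §§32–34.
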